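# Three-body spectrum in the presence of arbitrary spin-orbit coupling: Proof of Efimov's generalized radial scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling adds terms linear in the momenta to the Hamiltonian of cold atoms and ties their relative motion to their center-of-mass momentum. Guan and Blume found numerically that three bosons with 1D spin-orbit coupling obey a generalized form of Efimov's radial scaling law, and conjectured the same for other couplings. The present work proves this for every linear spin-orbit coupling, Abelian or not, and every center-of-mass momentum. The masses and statistics are arbitrary and the finite-range potentials may depend on spin. It is assumed that there are no deep dimers and no accidental zero-energy states. The zero-range limit is shown to exist, with a three-body parameter that is independent of the spin-orbit coupling. The scaling law holds with a given factor if and only if it holds with that factor in the absence of the coupling. The leading splitting of each trimer manifold is obtained in closed form.

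## I. Introduction

Which properties of a weakly bound trimer are fixed by symmetry? And do they remain fixed when the dispersion of the atoms is no longer quadratic? For three ordinary bosons, Efimov answered the first question [1,2]. The spectrum depends on the scattering length $a_s$ and on a three-body parameter $\kappa_*$. It is reproduced when all other lengths are multiplied by $\lambda_0\approx22.694$ at fixed $\kappa_*$.

Spin-orbit coupling provides a test of the second question. Shi, Cui and Zhai studied two fermions and an atom with isotropic coupling at zero total momentum [3]. They found a discrete scaling behavior when the coupling strength is scaled as well. Guan and Blume treated three bosons with 1D coupling and Gaussian potentials [4,5]. They formulated a radial scaling law in five dimensions and confirmed it numerically along selected cuts. They conjectured that it extends to all types of spin-orbit coupling and all center-of-mass momenta, provided the uncoupled system shows the Efimov effect.

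These works argue that the coupling matters little at high momenta. This is the right idea, but it is not yet a proof. A term linear in momentum is an unbounded perturbation, and its first-order contribution to the two-body loop is logarithmically divergent by power counting. One must also rule out a shift of $\kappa_*$.

The rigorous literature known to us has no spin-orbit coupling. It includes the zero-range Hamiltonians of Minlos and Faddeev [6,7], the counting of Efimov levels for finite-range potentials [8], and solvable models [9]. The connection between short-range and zero-range spectra was discussed in Ref. [10], and the limit cycle for separable regulators was derived in Ref. [11].

The main objective of this work is to prove the conjecture for local finite-range potentials, such as the Gaussians of Ref. [4]. The key observation is that, in the right representation, spin-orbit coupling is a *bounded* perturbation, uniformly in the range of the potentials. The other tools are borrowed: the resolvent formula of Konno and Kuroda [12], the Mellin analysis of Refs. [6,8], and Kondrat'ev's weighted spaces [13]. The uncoupled problem is analyzed in full so that the argument is self-contained.

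Section II recalls the standard scenario. Section III introduces the Hamiltonian and states the theorems, and Sec. IV proves them. Section V works out consequences and Sec. VI concludes. The appendices contain the estimates.

## II. Review of the standard Efimov scenario

We set $\hbar=1$ and denote the finite-dimensional spin space of the three particles by $\mathcal S$. We use mass-scaled Jacobi coordinates $X=(x_\alpha,y_\alpha)\in\mathbb R^6$ with momenta $K=(k_\alpha,p_\alpha)$, so that the relative kinetic energy is $K^2$. The label $\alpha=1,2,3$ marks the spectator. For $\alpha\neq\beta$, both $(x_\alpha,x_\beta)$ and $(p_\alpha,p_\beta)$ are coordinates on $\mathbb R^6$. We write $\langle p\rangle=(1+p^2)^{1/2}$. If particles are identical, every space below is restricted to the proper permutation symmetry, which all our operators respect.

Let pair $\alpha$ be resonant on a subspace $\mathcal S_\alpha\subset\mathcal S$ with projector $\Pi_\alpha$. Zero-range theory describes a state by its charges $\eta\in\mathfrak h=\bigoplus_\alpha L^2(\mathbb R^3;\mathcal S_\alpha)$. At unitarity and zero energy, the Skorniakov–Ter-Martirosian operator is [2,6]

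$$
(T_c\eta)_\alpha(p)=\frac{|p|}{4\pi}\eta_\alpha(p)-\sum_{\beta\ne\alpha}c_{\alpha\beta}\,\Pi_\alpha\!\int\frac{\eta_\beta(q)}{K^2}\,d^3q . \tag{1}
$$

Here $K$ is evaluated at $p_\alpha=p$, $p_\beta=q$, and $(2\pi)^{-3}d^3k_\alpha=c_{\alpha\beta}\,d^3q$.

In terms of $t=\ln|p|$ and the function $p^2\eta$, the integral term is a convolution with kernel $O(e^{-|t-t'|})$. Thus

$$T_c\,|p|^{-2+is}Y=|p|^{-1+is}F(s)Y$$

for any function $Y$ of the direction of $p$. The operator $F(s)-1/4\pi$ is compact and analytic for $|{\rm Im}\,s|<1$, and it tends to zero as $|{\rm Re}\,s|\to\infty$. By the analytic Fredholm theorem, we can fix $\gamma\in(0,1/8]$ such that $F^{-1}$ has only real poles, finite in number, in $|{\rm Im}\,s|\le\gamma$.

Let $\mathfrak h_\sigma$ have the norm $\||p|^\sigma\eta\|$. The Mellin transform gives three standard facts [13].

- $T_c:\mathfrak h_\sigma\to\mathfrak h_{\sigma-1}$ is bounded for $|\sigma-\frac12|<1$.
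- It is invertible for $\sigma=\frac12\pm\gamma$.
- If $f$ lies in both $\mathfrak h_{-1/2\pm\gamma}$, its two preimages differ by a sum of residues.

The residues span a finite-dimensional space $\mathcal N$ of **Efimov waves**. These are solutions of $T_c\zeta=0$ built from terms $|p|^{-2+is}(\ln|p|)^lY$ with real $s$. We fix a norm on $\mathcal N$. The dilation $(D_\lambda\zeta)(p)=\lambda^2\zeta(\lambda p)$ acts on $\mathcal N$, and its norm grows at most as a power of $|\ln\lambda|$.

Let $\chi_\rho$ project onto charges with $|p|<\rho$. The kernel bound gives

$$
|\langle\eta',[T_c,\chi_\rho]\eta\rangle|\le C\|\eta'\|_{[\rho]}\|\eta\|_{[\rho]},\qquad 
\|\eta\|_{[\rho]}=\Big\||p|^{1/2}\min\Big(\frac{|p|}\rho,\frac\rho{|p|}\Big)^{\gamma}\eta\Big\|. \tag{2}
$$

On $\mathcal N$ we define the **flux form**

$$w(\zeta',\zeta)=\langle\zeta',[T_c,\chi_\rho]\zeta\rangle .$$

It is independent of $\rho$ because $T_c\zeta=T_c\zeta'=0$, and it is therefore invariant under $D_\lambda$. In particular, pure waves with different $s$ are $w$-orthogonal. For $\zeta=|p|^{-2+is}Y$, direct integration gives $w(\zeta,\zeta)=i\langle Y,F'(s)Y\rangle$.

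For identical bosons with spin-independent interactions, $\mathcal N$ consists of the waves $|p|^{-2\pm is_0}$, $s_0\approx1.00624$, multiplied by symmetric spin functions (Appendix C). Hence $D_{\lambda_0}=-1$ on $\mathcal N$ for $\lambda_0=e^{\pi/s_0}$.

## III. Symmetries in the presence of arbitrary spin-orbit coupling

We proceed in three steps. We first introduce the Hamiltonian, then define its three-body parameter, and finally state the discrete symmetry.

Particle $j$ has the Hamiltonian $\vec p_j^{\,2}/2m_j+\vec A_j\cdot\vec p_j+B_j$, with arbitrary Hermitian spin matrices $\vec A_j$ and $B_j$. At fixed total momentum $\vec Q$, the relative Hamiltonian with range $\varepsilon\le1$ is

$$
H_\varepsilon(g)=K^2+\mathcal A\cdot K+\mathcal B+\varepsilon^{-2}\sum_\alpha V_\alpha^{\varepsilon}(x_\alpha/\varepsilon)+\varepsilon^{-2}W(X/\varepsilon). \tag{3}
$$

The six matrices $\mathcal A_\mu$ are linear in the $\vec A_j$, and

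$$\mathcal B=\sum_j\Big(B_j+\frac{m_j}{m_1+m_2+m_3}\vec A_j\cdot\vec Q\Big).$$

The matrices need not commute.

The potentials $V_\alpha$ and $W$ are bounded Hermitian matrix functions that decay faster than any power, and $V_\alpha(-x)=V_\alpha(x)$. Write $V_\alpha=u_\alpha J_\alpha u_\alpha$, where $u_\alpha=|V_\alpha|^{1/2}$ and $J_\alpha={\rm sign}\,V_\alpha$ with ${\rm sign}\,0=1$. Likewise write $W=u_4J_4u_4$. The pairs are detuned from resonance through

$$V_\alpha^\varepsilon=u_\alpha(J_\alpha+\varepsilon b_\alpha)^{-1}u_\alpha ,$$

with bounded Hermitian $b_\alpha$. For a Gaussian well and constant $b_\alpha$, this just changes the depth.

We collect the parameters as $g=(\mathcal A,\mathcal B,b)$ and put $\lambda\cdot g=(\lambda\mathcal A,\lambda^2\mathcal B,\lambda b)$. With $(U_\lambda\psi)(X)=\lambda^3\psi(\lambda X)$, the continuous scaling symmetry reads

$$
\lambda^2U_\lambda H_\varepsilon(g)U_\lambda^*=H_{\varepsilon/\lambda}(\lambda\cdot g). \tag{4}
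$$

Our first hypothesis says that the pairs have no deep dimers and resonate only in the $s$ wave.

**(H1)** Each operator $-\Delta+V_\alpha$ is nonnegative, and zero is not an eigenvalue.

Let $t_\alpha=J_\alpha+u_\alpha(-\Delta)^{-1}u_\alpha$. A vector $\varphi\in\ker t_\alpha$ gives a zero-energy solution $-(-\Delta)^{-1}u_\alpha\varphi$ with tail $-e/4\pi|x|$, where $e=\int u_\alpha\varphi$. If $e=0$, this solution is square integrable, so $\varphi=0$. Hence $\varphi\mapsto e$ is injective, and every such $\varphi$ is even. The range of this map defines $\mathcal S_\alpha$, and we call its inverse $\Phi_\alpha$. The inverse scattering length in Jacobi units is the matrix $a_\alpha^{-1}=4\pi\Phi_\alpha^*b_\alpha\Phi_\alpha$.

For the second step we pass to charges. Let $\tilde\psi$ be the Fourier transform of $\psi$ in $y_\alpha$, and define $\tau=(\tau_1,\dots,\tau_4)$ by

$$
(\tau_\alpha\psi)(x,p)=u_\alpha(x)\tilde\psi(\varepsilon x,p),\qquad(\tau_4\psi)(X)=\varepsilon^{3/2}u_4(X)\psi(\varepsilon X).
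$$

It takes values in a sum $\mathcal K$ of four $L^2$ spaces, and the interaction in Eq. (3) equals $\tau^*(J/\varepsilon+b)^{-1}\tau$, with $b_4=0$. For $R_0=(K^2+\mathcal A\cdot K+\mathcal B-z)^{-1}$ and nonreal $z$, one has [12]

$$
(H_\varepsilon-z)^{-1}=R_0+G_\varepsilon(z)\Gamma_\varepsilon(z)^{-1}G_\varepsilon(\bar z)^*,\qquad G_\varepsilon=R_0\tau^*. \tag{5}
$$

The invertible operator $\Gamma_\varepsilon=-J/\varepsilon-b-\tau R_0\tau^*$ splits as

$$
\Gamma_\varepsilon=T_\varepsilon+\Delta_\varepsilon,\qquad T_\varepsilon=-J/\varepsilon-\tau K^{-2}\tau^*,\qquad \Delta_\varepsilon=-b-\tau(R_0-K^{-2})\tau^* . \tag{6}
$$

All dependence on $g$ and $z$ is in $\Delta_\varepsilon$.

We identify the resonant charges $\Phi_\alpha\eta_\alpha(p)$ with $\eta\in\mathfrak h$, and write $\mathcal K=\mathfrak h\oplus\mathcal K_{\rm nr}$. This is a fixed change to an equivalent inner product, with the operators in Eq. (6) treated as sesquilinear forms. The projectors $\chi_\rho$ vanish on $\mathcal K_{\rm nr}$, and $\chi$ stands for $\chi_{1/\varepsilon}$.

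Let $M=\min(|p|,1/\varepsilon)$ on $\mathfrak h$ and $M=1/\varepsilon$ on $\mathcal K_{\rm nr}$. We use the two norms

$$
|\xi|_\sigma=\|M^\sigma\xi\|,\qquad\|\xi\|_\sigma=\|\max(M,1)^\sigma\xi\|,
$$

and let $\mathcal K_\sigma$ be the completion of $\mathcal K\cap D(M^\sigma)$ in the first. The second hypothesis excludes zero-energy states that decay faster than an Efimov wave.

**(H2)** $T_1$ is injective on $\mathcal K_{1/2-\gamma}$.

Neither hypothesis involves the spin-orbit coupling. Condition (H1) holds for a Gaussian well at its first resonance. With a Gaussian three-body repulsion as in Ref. [4], (H2) holds for all but countably many heights (Appendix A). Both are assumed from now on.

**Lemma 1.** The following hold with constants independent of $\varepsilon$.

(a) For $0\le\sigma,\sigma'<1$, the operator $T^\flat=T_\varepsilon-\chi T_c\chi$ obeys $|T^\flat\xi|_{-\sigma}\le C\varepsilon^{\sigma+\sigma'-1}|\xi|_{\sigma'}$. Hence $|T_\varepsilon\xi|_{\sigma-1}\le C|\xi|_\sigma$ for $0<\sigma<1$. This part does not need (H2).

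(b) One has $|\xi|_{1/2-\gamma}\le C|T_\varepsilon\xi|_{-1/2-\gamma}$. Moreover, $T_\varepsilon:\mathcal K_{1/2+\gamma}\to\mathcal K_{\gamma-1/2}$ has a right inverse of norm at most $C$.

(c) Every solution $Z\in\mathcal K_{1/2+\gamma}$ of $T_\varepsilon Z=0$ has the form $Z=\chi\zeta+Z_1$, with $\zeta\in\mathcal N$ and $|Z_1|_{1/2-\gamma}\le C\varepsilon^{\gamma/2}\|\zeta\|$.

(d) The waves $\zeta$ that occur form a subspace $\Lambda_\varepsilon=D_\varepsilon\Lambda_1$, which equals its own $w$-orthogonal complement.

The proof is in Appendix A. The subspace $\Lambda_\varepsilon$ is the general form of the **three-body parameter**. It is determined by the zero-energy problem without spin-orbit coupling. Two such subspaces are compared through

$$
d(\Lambda,\Lambda')=\sup\{|w(\zeta',\zeta)|:\ \zeta\in\Lambda,\ \zeta'\in\Lambda',\ \|\zeta\|,\|\zeta'\|\le1\}.
$$

By (d), $d(\Lambda_\varepsilon,\Lambda_\varepsilon)=0$.

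We now come to the third step. Let $\nu=\gamma/16$. Constants are uniform for $g$ in bounded sets, and the ranges are assumed small enough.

**Theorem 1 (universality).** Consider two sets of potentials, unprimed and primed, with the same masses, statistics, subspaces $\mathcal S_\alpha$, and matrices $\mathcal A$ and $\mathcal B$. Then

$$
\big\|(H_\varepsilon-i)^{-1}-(H'_{\varepsilon'}-i)^{-1}\big\|\le C\Big[\max(\varepsilon,\varepsilon')^\nu+\sum_\alpha\|a_\alpha^{-1}-a_\alpha'^{-1}\|+d(\Lambda_\varepsilon,\Lambda'_{\varepsilon'})\Big]. \tag{7}
$$

**Theorem 2 (generalized radial scaling law).** Let $\varepsilon_n\to0$ and $\Lambda_{\varepsilon_n}\to\Lambda$. Such sequences exist by compactness.

(a) For every $g$, the operators $H_{\varepsilon_n}(g)$ converge in the norm resolvent sense to a self-adjoint operator $H_*(\Lambda,g)$. It depends on the potentials only through $\mathcal S_\alpha$, $a_\alpha^{-1}$ and $\Lambda$.

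(b) For any $g$ and any $\lambda>0$, the identity

$$
H_*(\Lambda,\lambda\cdot g)=\lambda^2U_\lambda H_*(\Lambda,g)U_\lambda^* \tag{8}
$$

holds if and only if $D_\lambda\Lambda=\Lambda$. In particular, it holds for all $g$ if and only if it holds for $g=0$.

(c) If $D_\lambda\Lambda_1=\Lambda_1$ for some $\lambda>1$, then

$$
\big\|(H_\varepsilon(g)-i)^{-1}-(H_*(\Lambda_\varepsilon,g)-i)^{-1}\big\|\le C\varepsilon^\nu . \tag{9}
$$

Equation (8) says that multiplying the inverse scattering lengths, the coupling strengths and $\vec Q$ by $\lambda$, and the Zeeman and Raman terms by $\lambda^2$, multiplies the entire spectrum by $\lambda^2$. The three-body parameter stays fixed.

By Eq. (9), each isolated level of finite multiplicity is reproduced at finite range, with that multiplicity, up to $O(\varepsilon^\nu)$. No spurious levels appear in bounded energy windows. The essential spectra converge in such windows too, so the scattering thresholds obey the same law.

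## IV. Proof of the generalized radial scaling law

Throughout, $z=\pm i$. Let

$$G_*(z)\eta=(2\pi)^{-3/2}R_0\sum_\alpha\eta_\alpha(p_\alpha)$$

be the zero-range counterpart of $G_\varepsilon$. The spin-orbit coupling enters only through the following lemma, which is proved in Appendix B.

**Lemma 2.** (a) $\|\Delta_\varepsilon\|+\|G_\varepsilon\|\le C$.

(b) There is a bounded operator $\Delta_*(z)=\Delta_*(\bar z)^*$ on $\mathfrak h$ such that

$$\|\chi_\rho(\Delta_\varepsilon-\Delta_*)\eta\|\le C(\varepsilon\rho)^{1/2}\|\eta\|\qquad(\eta\in\mathfrak h,\ \rho\ge1).$$

It depends on the potentials only through $\mathcal S_\alpha$ and the additive terms $-a_\alpha^{-1}/4\pi$.

(c) For $\eta\in\mathfrak h$, one has $\|(G_\varepsilon-G_*)\eta\|\le C\varepsilon^{1/2}\|\eta\|$ and $\|\langle p\rangle^{-1/2}\eta\|\le C\|G_*\eta\|$.

We write $\Gamma_*=T_c+\Delta_*$. The resolvent identity for $R_0$ gives

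$$
\Gamma_\varepsilon(z)-\Gamma_\varepsilon(\bar z)=(\bar z-z)\,G_\varepsilon(z)^*G_\varepsilon(z). \tag{10}
$$

By Lemma 2, the same relation holds for $\Delta_*$ and $G_*$.

**Step 1: a uniform bound on the charges.** We claim that

$$
\|\xi\|_{1/2-\gamma}\le C\|\Gamma_\varepsilon\xi\|_{\gamma-1/2}\qquad(\xi\in\mathcal K). \tag{11}
$$

Put $f=\Gamma_\varepsilon\xi$, $n=\|\xi\|_{1/2-\gamma}$ and $\eta=\chi\xi$. Split $T_\varepsilon\xi=f-\Delta_\varepsilon\xi$ with the projector $\chi_1$. Lemmas 1(a) and 2(a) give

$$
|T_\varepsilon\xi|_{\pm\gamma-1/2}\le|\chi_1T_\varepsilon\xi|_{-3/4}+\|f\|_{\gamma-1/2}+C\|\xi\|\le\|f\|_{\gamma-1/2}+C\|\xi\|_{1/4}. \tag{12}
$$

Lemma 1(b) then yields $n\le C\|f\|_{\gamma-1/2}+C\|\xi\|_{1/4}$.

For $1\le L<1/\varepsilon$, Lemma 2(c) gives

$$
\|\xi\|_{1/4}\le L^{\gamma-1/4}n+L^{1/4}\|\chi_L\eta\|\le L^{\gamma-1/4}n+CL^{3/4}\|G_*\eta\|.
$$

Since $\|\xi-\eta\|\le\varepsilon^{1/2-\gamma}n$, we have $\|G_*\eta\|\le\|G_\varepsilon\xi\|+C\varepsilon^{1/2-\gamma}n$. Equation (10) gives

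$$\|G_\varepsilon\xi\|^2=|{\rm Im}\langle\xi,f\rangle|\le n\|f\|_{\gamma-1/2}.$$

Choosing first $L$ large and then $\varepsilon$ small, we obtain $n\le C\|f\|_{\gamma-1/2}+C(n\|f\|_{\gamma-1/2})^{1/2}$. This proves Eq. (11).

**Step 2: the charges at intermediate momenta.** Let $\|f\|_{\gamma-1/2}\le C$ and $\xi=\Gamma_\varepsilon^{-1}f$. By Eqs. (11) and (12), $|T_\varepsilon\xi|_{\gamma-1/2}\le C$. Lemma 1(b) provides $\vartheta$ with $T_\varepsilon\vartheta=T_\varepsilon\xi$ and $|\vartheta|_{1/2+\gamma}\le C$. Applying Lemma 1(c) to $\xi-\vartheta$ gives

$$
\xi=\chi\zeta+\vartheta+Z_1,\qquad\zeta\in\Lambda_\varepsilon,\qquad|Z_1|_{1/2-\gamma}\le C\varepsilon^{\gamma/2}\|\zeta\|. \tag{13}
$$

Restricting to the shell $1<|p|<2$ shows that $\|\zeta\|\le C+C\varepsilon^{\gamma/2}\|\zeta\|$. Hence $\|\zeta\|\le C$.

For $\eta=\chi\xi$ and $1\le\rho\le\varepsilon^{-1/8}$, it follows that

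$$
\|\xi-\chi_\rho\eta\|\le C\rho^{-3/8},\qquad\|\eta-\zeta\|_{[\rho]}\le C\rho^{-\gamma},\qquad\|\zeta\|_{[\rho]}\le C\rho^{\gamma/2}. \tag{14}
$$

The first bound follows from Eq. (11). In the second, $\chi\vartheta$ contributes $C\rho^{-\gamma}$, while $\chi Z_1$ and $(1-\chi)\zeta$ contribute $C\varepsilon^{\gamma/2}\rho^\gamma$. The third holds because $p^2\zeta$ grows at most as a power of $|\ln|p||$.

Furthermore, $\eta$ nearly solves the zero-range equation:

$$
\|\chi_\rho(\Gamma_*\eta-f)\|\le C\rho^{3/4}\varepsilon^{1/8}. \tag{15}
$$

Indeed,

$$\chi_\rho(f-\Gamma_*\eta)=\chi_\rho T^\flat\xi+\chi_\rho\Delta_\varepsilon(\xi-\eta)+\chi_\rho(\Delta_\varepsilon-\Delta_*)\eta .$$

Lemma 1(a), with $\sigma=\frac34$ and $\sigma'=\frac12-\gamma$, bounds the first term by $C\rho^{3/4}\varepsilon^{1/4-\gamma}$. By Lemma 2, the other two are $O(\varepsilon^{3/8})$ and $O((\varepsilon\rho)^{1/2})$.

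**Step 3: proof of Theorem 1.** Take $z=i$, unit vectors $\psi,\psi'$, and $\rho=\max(\varepsilon,\varepsilon')^{-1/8}$. Apply Step 2 to

$$
\xi=\Gamma_\varepsilon(z)^{-1}G_\varepsilon(\bar z)^*\psi,\qquad\xi'=\Gamma'_{\varepsilon'}(\bar z)^{-1}G'_{\varepsilon'}(z)^*\psi'.
$$

Let $I$ be the matrix element of the resolvent difference between $\psi'$ and $\psi$. By Eqs. (5) and (14) and Lemma 2,

$$
\begin{aligned}
I&=\langle\psi',G_\varepsilon(z)\xi\rangle-\langle G'_{\varepsilon'}(\bar z)\xi',\psi\rangle\\
&=\langle G_*(z)^*\psi',\chi_\rho\eta\rangle-\langle\chi_\rho\eta',G_*(\bar z)^*\psi\rangle+O(\rho^{-3/8}).
\end{aligned}
$$

Equation (15) and Lemma 2(c) allow us to replace the two sources by $\Gamma'_*(\bar z)\eta'$ and $\Gamma_*(z)\eta$, with error $O(\rho^{-1/4})$. The charges are bounded in $\mathfrak h$, so replacing $\Gamma_*'$ by $\Gamma_*$ costs at most $C\sum_\alpha\|a_\alpha^{-1}-a_\alpha'^{-1}\|$. What remains is

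$$
\langle\eta',[\Delta_*,\chi_\rho]\eta\rangle+\langle\eta',[T_c,\chi_\rho]\eta\rangle .
$$

Each term of the first commutator contains a factor $1-\chi_\rho$, so it contributes $O(\rho^{-3/8})$. By Eqs. (2) and (14), the second equals $w(\zeta',\zeta)+O(\rho^{-\gamma/2})$. Finally, $|w(\zeta',\zeta)|\le C\,d(\Lambda_\varepsilon,\Lambda'_{\varepsilon'})$. This proves Eq. (7). ∎

**Step 4: existence of the limit.** Since $d(\Lambda_{\varepsilon_n},\Lambda_{\varepsilon_m})\to0$, the resolvents form a Cauchy sequence. Call the limit $R_*(z)$. Let $\phi$ be smooth, with compact support away from the planes $x_\alpha=0$. The potentials applied to $\phi$ tend to zero, so $R_*R_0^{-1}\phi=\phi$. Hence $R_*(\pm i)$ have dense range and, being mutually adjoint, are injective.

The operator $1+2iR_*(i)$ is a norm limit of unitaries and does not have the eigenvalue 1. It is therefore the Cayley transform of a self-adjoint operator $H_*(\Lambda,g)$. Together with Eq. (7), this proves Theorem 2(a).

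For Theorem 2(c), note that $\Lambda_{\varepsilon/\lambda^n}=\Lambda_\varepsilon$. Set $\varepsilon'=\varepsilon/\lambda^n$ in Eq. (7) and let $n\to\infty$.

**Step 5: explicit form of the limit.** Define

$$
\mathcal D_\Lambda=\{\eta\in\mathfrak h:\ \eta-\zeta\in\mathfrak h_{1/2+\gamma}\ \text{for some}\ \zeta\in\Lambda\},\qquad\mathcal F=\{f:\langle p\rangle^{\gamma-1/2}f\in\mathfrak h\}.
$$

The wave $\zeta$ is determined by $\eta$, and every $\zeta\in\Lambda$ occurs. Because $T_c\eta=T_c(\eta-\zeta)$ and $\chi_1T_c$ is bounded on $\mathfrak h$, the operator $\Gamma_*$ maps $\mathcal D_\Lambda$ into $\mathcal F$. We show that this map is bijective.

Given $f\in\mathcal F$, solve $\Gamma_{\varepsilon_n}\xi=\chi f$. Take weak limits in Eqs. (13) and (15) along a subsequence. This gives $\eta\in\mathcal D_\Lambda$ with $\Gamma_*\eta=f$ and $\|\eta\|\le C\|f\|_{\mathcal F}$.

For uniqueness, let $\eta\in\mathcal D_\Lambda$. Letting $\rho\to\infty$ in $\langle\eta,[\Gamma_*,\chi_\rho]\eta\rangle$ gives

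$$\langle\Gamma_*(\bar z)\eta,\eta\rangle-\langle\eta,\Gamma_*(z)\eta\rangle=w(\zeta,\zeta)=0 .$$

If $\Gamma_*(z)\eta=0$, the zero-range form of Eq. (10) implies $G_*\eta=0$. Thus $\eta=0$ by Lemma 2(c).

Call the inverse $\Gamma_\Lambda^{-1}$. The same weak limit, taken with $f=G_\varepsilon(\bar z)^*\psi$, yields

$$
(H_*(\Lambda,g)-z)^{-1}=R_0+G_*(z)\,\Gamma_\Lambda(z)^{-1}G_*(\bar z)^*. \tag{16}
$$

Since $G_*$ is injective, the range of $G_*^*$ is dense in $\mathfrak h$ and hence in $\mathcal F$. So $H_*(\Lambda,g)$ determines $\Gamma_\Lambda^{-1}$, its range $\mathcal D_\Lambda$, and finally $\Lambda$.

Equation (4) gives, in the limit,

$$\lambda^2U_\lambda H_*(\Lambda,g)U_\lambda^*=H_*(D_\lambda^{-1}\Lambda,\lambda\cdot g).$$

The right-hand side equals $H_*(\Lambda,\lambda\cdot g)$ exactly when $D_\lambda^{-1}\Lambda=\Lambda$. This proves Theorem 2(b). ∎

## V. Physical implications: Role of spin and center-of-mass momentum

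Suppose that $\mathcal N$ consists of pure waves with a single pair of exponents $\pm s$. Then $D_\lambda=-1$ for $\lambda=e^{\pi/s}$, and every subspace is invariant. The scaling law then holds for all potentials that obey (H1) and (H2), all couplings and all $\vec Q$. This includes mass-imbalanced systems with one Efimov exponent, such as that of Ref. [3].

**Spin-independent interactions.** For the bosons of Ref. [4], Lemma 1(d) forces the waves $|p|^{-2\pm is_0}$ to enter with equal moduli. In units with $m=1$, the space $\Lambda_\varepsilon$ is therefore spanned by

$$|p|^{-2}\sin[s_0\ln(2|p|/\kappa_*)]$$

times the symmetric spin functions. Here $\kappa_*\propto1/\varepsilon$ is defined up to powers of $\lambda_0$. At $g=0$, Eq. (16) is the Minlos–Faddeev construction, whose Efimov levels are $-\kappa_*^2\lambda_0^{2n}$ [6,7]. So $\kappa_*$ is the usual three-body parameter, and the same value applies for every spin-orbit coupling.

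Equations (4) and (9) also explain the numerical collapse found in Ref. [4]. For fixed potential shapes and range, the spectra of $H_\varepsilon(g)$ and $\lambda_0^{2n}H_\varepsilon(\lambda_0^{-n}\cdot g)$ agree in bounded windows up to $O(\varepsilon^\nu)$, uniformly in $n\ge0$.

**Spin-dependent interactions.** Reference [4] expected an approximate law when only one scattering length is large. The table lists the outcome for spin-1/2 bosons whose potentials conserve the total spin projection. The exponents $s_0$ and $s_1\approx0.41370$ are known from the uncoupled problem [2,14] and are obtained in Appendix C.

| Resonant pairs | Exponents | Zero-range law, for any coupling and any $\vec Q$ |
|---|---|---|
| all | $s_0$ | exact, with factor $22.694$ |
| $\uparrow\uparrow$ only | $s_0$ | exact, with factor $22.694$ |
| $\uparrow\downarrow$ only | $s_1$ | exact, with factor $1986.1$ |
| $\uparrow\uparrow$ and $\uparrow\downarrow$ | $s_0$ and $s_1$ | Eq. (8) fails for both factors |

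In the last row, $\Lambda$ splits by spin projection into standing waves with exponents $s_0$ and $s_1$. Invariance under $D_\lambda$ requires $\lambda^{2is_0}=\lambda^{2is_1}=1$. Neither factor satisfies this, since $s_0/s_1\approx2.43$. The proviso of the conjecture must therefore mean that the uncoupled system has *one common* scaling factor.

**Splitting of a manifold.** Reference [4] computed the four levels of each manifold numerically. For weak coupling they can be found for all coupling types at once.

**Proposition 3.** Consider identical bosons with spin-independent potentials. Let $E$ be an isolated eigenvalue of $H_*$ at $\mathcal A=\mathcal B=0$, whose eigenspace is one spatial function times the symmetric spin functions. Let $P$ project onto these spin functions. For couplings $(t\mathcal A,t^2\mathcal B)$, the levels emerging from $E$ are $E+t^2e_j+O(t^3)$, where the $e_j$ are the eigenvalues of

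$$
H_{\rm eff}=P\Big[\mathcal B-\frac m2\sum_j\vec A_j^{\,2}+\frac m6\Big(\sum_j\vec A_j\Big)^2\Big]P . \tag{17}
$$

The proof is in Appendix D. For spin-1/2 atoms, let $\vec S$ be the total spin $3/2$ and $E_{\rm so}=k_{\rm so}^2/2m$.

- For the 1D coupling of Ref. [4], with Raman coupling $\Omega$ and generalized detuning $\tilde\delta=\delta+2k_{\rm so}Q_z/3m$,
$$H_{\rm eff}=\Omega S_x+\tilde\delta S_z+E_{\rm so}\big(\tfrac43S_z^2-3\big).$$
- For the 2D coupling $k_{\rm so}(\sigma_xp_x+\sigma_yp_y)/m$,
$$H_{\rm eff}=\frac{2k_{\rm so}}{3m}(Q_xS_x+Q_yS_y)-E_{\rm so}\big(1+\tfrac43S_z^2\big).$$
- For the 3D coupling $k_{\rm so}\,\vec\sigma\cdot\vec p/m$,
$$H_{\rm eff}=\frac{2k_{\rm so}}{3m}\,\vec Q\cdot\vec S-4E_{\rm so}.$$

These shifts depend on neither $a_s$ nor $\kappa_*$.

## VI. Concluding remarks

Linear spin-orbit coupling can neither create nor destroy the discrete scaling symmetry (8), and it does not shift the three-body parameter. This establishes the generalized radial scaling law for all coupling types and center-of-mass momenta, as the limit of finite-range Schrödinger operators.

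Three limitations remain. Hypothesis (H1) excludes deep dimers, which are present in alkali atoms and turn the trimers into resonances. Hypothesis (H2) is shown to be generic, but it has not been checked for the particular numerical parameters of Ref. [4]. The exponent $\nu$ is small and has not been optimized.

## Appendix A: The zero-energy problem

A unitary dilation of $p$ carries $(T_\varepsilon,M)$ to $1/\varepsilon$ times their values at $\varepsilon=1$. It therefore suffices to prove Lemma 1 at $\varepsilon=1$. The same dilation gives $\Lambda_\varepsilon=D_\varepsilon\Lambda_1$, and turns the bound in (c) into $C\varepsilon^\gamma\|D_{1/\varepsilon}\zeta\|\le C\varepsilon^{\gamma/2}\|\zeta\|$.

Write $T=T^d+T^x$, where $T^d$ consists of the three diagonal pair blocks and $-J_4$. Let $\hat u_\alpha(k)\varphi=\int e^{-ik\cdot x}u_\alpha\varphi\,d^3x$. This map is bounded uniformly in $k$, and $\hat u_\alpha(k)\Phi_\alpha=1+O(|k|)$.

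**Diagonal part.** On pair $\alpha$, the operator $T^d$ multiplies by

$$
-J_\alpha-u_\alpha(k^2+p^2)^{-1}u_\alpha=-t_\alpha+\frac{|p|}{4\pi}\hat u_\alpha(0)^*\hat u_\alpha(0)+O(p^2).
$$

For small $p$, the resonant block is $|p|/4\pi+O(p^2)$ and the mixed blocks are $O(|p|)$. The nonresonant block is uniformly invertible there. For $p\ne0$ the whole operator is invertible by (H1), and it tends to $-J_\alpha$ as $|p|\to\infty$. Consequently, for $0<\sigma<1$, the operator $\mathsf d=M^{\sigma-1}T^dM^{-\sigma}$ is boundedly invertible. In addition, $(\mathsf d-1/4\pi)\chi=O(|p|^\delta)$ for some $\delta>0$.

**Exchange part.** Let $T_c^x$ be the integral term of Eq. (1). We claim that $M^{-\sigma}(T^x-\chi T_c^x\chi)M^{-\sigma'}$ is compact for $0\le\sigma,\sigma'<1$. The kernel of $T^x$ between two pairs is $-c_{\alpha\beta}\hat u_\alpha(k_\alpha)^*\hat u_\beta(k_\beta)/K^2$. There are four cases.

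- For $|p|,|q|<1$, the subtracted resonant block is $O(1/|K|)$. The other blocks are $O(K^{-2})$ and carry at most one singular weight. The weighted kernels are square integrable, because $2\sigma+2\sigma'+2<6$ and $2\max(\sigma,\sigma')+4<6$.
- For $|p|<1\le|q|$, square integrability follows from that of $|p|^{-\sigma}|q|^{-2}$. The opposite region is the same.
- For $|p|,|q|\ge1$, we may replace $K^{-2}$ by a continuous $f(K)$ that vanishes at infinity. The operator $u_\alpha f(K)u_\beta$ is Hilbert–Schmidt for Schwartz $f$, since $(x_\alpha,x_\beta)$ are coordinates. It is thus compact by approximation.
- The block between $W$ and pair $\beta$ has a kernel bounded by $C|u_4(X)||u_\beta(x')|/|x_\beta-x'|$. With the weight, it is square integrable over $|q|<1$. The part with $|q|\ge1$ and the block $u_4K^{-2}u_4$ are compact because $u_4|K|^{-1}$ is compact.

Together with the expansion of $T^d$, this proves (a).

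**Proof of (b).** Let $\sigma=\frac12\pm\gamma$ and $\mathsf x=4\pi|p|^{\sigma-1}T_c^x|p|^{-\sigma}$. The kernel of $\mathsf x$ decays exponentially in $|t-t'|$. Hence $\chi\mathsf x(1-\chi)$, $(1-\chi)\mathsf x\chi$ and $|p|^\delta\chi\mathsf x\chi$ are Hilbert–Schmidt. It follows that

$$
M^{\sigma-1}TM^{-\sigma}=\mathsf d\,(1+\chi\mathsf x\chi)+\text{compact}.
$$

By Sec. II, $1+\mathsf x$ has a bounded inverse $1+\mathsf y$. Then $1+\chi\mathsf y\chi$ inverts $1+\chi\mathsf x\chi$ on both sides, modulo compact operators. So $T:\mathcal K_\sigma\to\mathcal K_{\sigma-1}$ is Fredholm.

For $\sigma=\frac12-\gamma$, it is injective by (H2), hence bounded below. Its adjoint, which is the map for $\sigma=\frac12+\gamma$, is therefore surjective.

**Proof of (c).** If $TZ=0$, then

$$T_c\chi Z=-\chi T^\flat Z+(1-\chi)T_c\chi Z .$$

The first term is supported in $|p|<1$ and lies in $\mathfrak h_{-3/4}$. The second is supported in $|p|>1$ and lies in $\mathfrak h_{\gamma-1/2}$. Both therefore lie in $\mathfrak h_{-1/2\pm\gamma}$.

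By Sec. II, $\chi Z-\zeta\in\mathfrak h_{1/2-\gamma}$ for some $\zeta\in\mathcal N$. This is the stated decomposition, since $M=1$ on the range of $1-\chi$. The linear map $Z\mapsto\zeta$ is injective by (H2), and the bound follows from finite dimensionality.

**Proof of (d).** For $\zeta\in\mathcal N$ we have $\chi T_c\chi\zeta=-\chi T_c(1-\chi)\zeta$, so $T\chi\zeta\in\mathcal K_{-1/2-\gamma}$. Let $\xi=\chi\zeta+\xi_1$ and $\xi'=\chi\zeta'+\xi_1'$ with $\xi_1,\xi_1'\in\mathcal K_{1/2-\gamma}$. Then

$$
\langle\xi',T\xi\rangle-\langle T\xi',\xi\rangle=w(\zeta',\zeta).
$$

Indeed, the terms with $\xi_1$ or $\xi_1'$ cancel by duality, and those with $T^\flat$ cancel by (a). Hence $w$ vanishes on $\Lambda_1\times\Lambda_1$.

Conversely, let $\zeta$ be $w$-orthogonal to $\Lambda_1$. Then $T\chi\zeta$ is orthogonal to the kernel of $T$ in $\mathcal K_{1/2+\gamma}$. It therefore equals $T\xi_1$ with $\xi_1\in\mathcal K_{1/2-\gamma}$. The solution $\chi\zeta-\xi_1$ shows that $\zeta\in\Lambda_1$. ∎

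**Genericity of (H2).** Let $W=V_0W_0$, with $V_0>0$ and an everywhere positive scalar function $W_0$. After rescaling the fourth component, $u_4=W_0^{1/2}$ and $J_4=1/V_0$.

A nonzero solution $\xi$ that violates (H2) has $\xi_4\ne0$. Otherwise the locally square-integrable function $\Psi=K^{-2}\tau^*\xi$ would satisfy $u_4\Psi=0$, so that $\Psi=0$ and $J\xi=-\tau\Psi=0$. For two such solutions with different heights, the symmetry of $T$ gives $(1/V_0-1/V_0')\langle\xi_4',\xi_4\rangle=0$. A separable Hilbert space contains only countably many mutually orthogonal nonzero vectors.

## Appendix B: Bounds on the spin-orbit terms

For $z=\pm i$, the matrix $R_0(K)$ is bounded by $C\langle K\rangle^{-2}$ and its inverse by $C\langle K\rangle^2$. The difference $r=R_0-K^{-2}$ satisfies

$$
r=-\frac{\mathcal A\cdot K}{\langle K\rangle^4}+r',\qquad|r'|\le\frac{C}{K^2\langle K\rangle^2},\qquad|r|\le\frac C{|K|^3}.
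$$

**Diagonal blocks.** The block $\tau_\alpha r\tau_\alpha^*$ has the kernel $u_\alpha(x)\,\check r(\varepsilon(x-x'),p)\,u_\alpha(x')$, where $\check r=(2\pi)^{-3}\int e^{ik\cdot x}r\,d^3k$. Writing $\mathcal A\cdot K=\mathcal A_k\cdot k+\mathcal A_p\cdot p$, we find

$$
\check r(x,p)=-\Big(\frac{\mathcal A_p\cdot p}{\langle p\rangle}+i\,\frac{\mathcal A_k\cdot x}{|x|}\Big)\frac{e^{-\langle p\rangle|x|}}{8\pi}+\check r'(x,p).
$$

The function $\check r'$ is bounded, and $|\check r'(x,p)-\check r'(0,p)|\le C|x|^{1/2}$. So the block is bounded uniformly in $\varepsilon$ and $p$.

The term with $x/|x|$ is the one that power counting marks as divergent. It is bounded but has no limit at $x=0$. Being odd, it drops out exactly between the even functions $u_\alpha\Phi_\alpha e$. On $\mathfrak h$, the diagonal block of $\Delta_\varepsilon$ therefore differs by $O((\varepsilon\langle p\rangle)^{1/2})$ from

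$$
(\Delta_*)_{\alpha\alpha}=-\frac{a_\alpha^{-1}}{4\pi}+\Pi_\alpha\Big[\frac{\mathcal A_p\cdot p}{8\pi\langle p\rangle}-\check r'(0,p)\Big]\Pi_\alpha .
$$

**Exchange blocks.** Their kernels are $-c_{\alpha\beta}\,\hat u_\alpha(\varepsilon k_\alpha)^*\,r\,\hat u_\beta(\varepsilon k_\beta)=O((p^2+q^2)^{-3/2})$. They are uniformly bounded by the Schur test with the function $|q|^{-3/2}$.

We define $(\Delta_*)_{\alpha\beta}$ by the kernel $-c_{\alpha\beta}\Pi_\alpha r\Pi_\beta$. On $\mathfrak h$, the two kernels differ by at most $C\varepsilon^{1/2}|K|^{-5/2}$. The squared Hilbert–Schmidt norm of this difference over $|p|<\rho$ is $O(\varepsilon\rho)$.

**Three-body blocks.** The Hardy and Rellich inequalities, together with scaling, give

$$\|\tau_4K^{-2}\|\le C\varepsilon^{1/2},\qquad\||K|^{-1}\tau^*\|\le C\varepsilon^{-1/2}.$$

Since $|r|\le C|K|^{-3}$, we get $\|\tau_4r\tau^*\|\le C$, and likewise for $\tau r\tau_4^*$.

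**The maps $G$.** The bound $\|G_\varepsilon\|\le C$ follows from $\int\langle K\rangle^{-4}d^3k\le C$ and the bound on $\tau_4K^{-2}$. The bound on $G_\varepsilon-G_*$ follows from

$$\int\min(1,\varepsilon^2k^2)\langle k\rangle^{-4}d^3k\le C\varepsilon .$$

For the lower bound on $G_*$, let $n_\beta=\|\langle p\rangle^{-1/2}\eta_\beta\|$, and choose $\alpha$ with the largest $n_\alpha$. Restrict $\langle K\rangle^{-2}\sum_\beta\eta_\beta(p_\beta)$ to the region $|k_\alpha|>L\langle p_\alpha\rangle$, with $L$ large.

The term $\beta=\alpha$ has norm at least $cL^{-1/2}n_\alpha$ there. For $\beta\ne\alpha$, the momentum $|p_\beta|$ is comparable to $\langle K\rangle$ in this region, and $|p_\alpha|\le C|p_\beta|/L$. Integrating over $p_\alpha$ bounds the norm of that term by $CL^{-3/2}n_\beta$. A large fixed $L$ gives $\|G_*\eta\|\ge c'n_\alpha$. This completes the proof of Lemma 2. ∎

## Appendix C: Exponents for equal masses

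For equal masses, $4\pi c_{\alpha\beta}/K^2=[\sqrt3\,\pi^2(p^2+q^2+p\cdot q)]^{-1}$. In the partial wave $\ell$, one finds $4\pi F(s)=1-m_\ell(s)\,\mathsf C$, where

$$
m_\ell(s)=\frac2{\sqrt3}\int_{-1}^1P_\ell(c)\,\frac{\sinh s\phi}{\sin\phi\,\sinh\pi s}\,dc,\qquad2\cos\phi=c .
$$

The matrix $\mathsf C_{\alpha\beta}=(1-\delta_{\alpha\beta})\Pi_\alpha\Pi_\beta$ acts on $\bigoplus_\alpha\mathcal S_\alpha$. It is a compression of a matrix with eigenvalues $2$ and $-1$, so its spectrum lies in $[-1,2]$.

For real $s$, the factor multiplying $P_\ell$ lies in $[0,4/(3\sqrt3)]$. For $\ell\ge1$ we may subtract the midpoint of this interval, and $\int_{-1}^1|P_\ell|\le1$. Hence $|m_\ell|\le4/9$, and these partial waves contain no Efimov waves.

For $\ell=0$,

$$
m_0(s)=\frac2{\sqrt3}\int_{-\pi/6}^{\pi/6}\frac{\cosh s\theta}{\cosh(\pi s/2)}\,d\theta=\frac{4\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)} .
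$$

This function is even, has a negative derivative for $s>0$, and decreases from $2\pi/(3\sqrt3)>1$ to zero. An eigenvalue $2$ of $\mathsf C$ thus gives the simple zeros $\pm s_0$, and an eigenvalue $1$ gives $\pm s_1$. Nonpositive eigenvalues give none.

In the cases listed in Sec. V, $\mathsf C$ is diagonal in the product spin states. Its positive eigenvalue is $2$ for a state with three resonant pairs and $1$ for a state with two. It has no positive eigenvalue otherwise.

## Appendix D: Splitting of a manifold

Work first at a finite range $\varepsilon_n$. By Theorem 2(a), the corresponding eigenvalue $E_\varepsilon$ is isolated uniformly in $n$. Its eigenvectors are $\Psi\otimes v$, with $\Psi$ real, normalized and exponentially decaying.

Let $H$ be the Hamiltonian at $t=0$. Since $K=\frac i2[H,X]$,

$$\mathcal A\cdot K\,\Psi\otimes v=\tfrac i2(H-E_\varepsilon)\,\mathcal A\cdot X\,\Psi\otimes v .$$

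The first-order shift therefore vanishes. Using $\langle K_\mu\Psi,X_{\mu'}\Psi\rangle=-\frac i2\delta_{\mu\mu'}$, which is the Thomas–Reiche–Kuhn sum rule, the second-order matrix is $P(\mathcal B-\frac14\sum_\mu\mathcal A_\mu^2)P$. In single-particle variables, this is Eq. (17).

It remains to control the remainder uniformly in $\varepsilon$. The upper bounds of Appendix B also hold for complex $t$ in a small fixed disk. There $G_\varepsilon$ and $\Delta_\varepsilon$ are analytic in $t$ and uniformly bounded.

By Eq. (11) and a Neumann series, $\Gamma_\varepsilon^{-1}$, and hence the resolvent (5), is analytic and uniformly bounded on a smaller fixed disk. After shrinking the disk once more, the same holds for the finite matrix that analytic perturbation theory [15] assigns to the group of levels. Cauchy's estimate makes the remainder $O(t^3)$ uniformly in $n$. Letting $n\to\infty$ proves Proposition 3. ∎
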